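\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{remark*}{Remark}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\pr}{\mathbf P}
\newcommand{\e}{\mathbf E}
\newcommand{\R}{\mathbf R}
\newcommand{\heat}{\mathcal H}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Random walks in cones, up to the boundary]
{A short proof of the local limit theorem up to the boundary for random walks in cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the local limit theorem of Raschel and Tarrago for
centered random walks in convex cones, which is uniform in the endpoint up to the
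boundary. Two explicit solutions of the heat equation and Taylor's formula take the
place of the Brownian coupling and of the Gaussian heat kernel estimates.
\end{abstract}

\keywords{Random walk, cone, local limit theorem, harmonic function, Appell transform}
\subjclass{Primary 60G50; secondary 60G40, 60G42}

\maketitle

\section{Introduction}

\subsubsection*{Local limit theorems in cones}
Consider a centered, aperiodic random walk $\{S(n)\}$ on a lattice of $\R^d$, with
identity covariance matrix. The classical local limit theorem \cite{Sp-76}
approximates $n^{d/2}\pr(S(n)=y)$ by a multiple of $\exp(-|y|^2/(2n))$, with an error
that tends to zero uniformly in $y$. Since the Gaussian density does not vanish, this
is an asymptotic equivalence throughout the fluctuation regime $|y|\leq A\sqrt n$.

Things are different when the walk starts at a point $x$ of a convex cone $K$ and is
killed at its exit time $\tau_x$. The limiting density then vanishes on $\partial K$,
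and a small additive error is no longer enough to determine the behavior of
\begin{equation}\label{eq:def_q}
     q_n(y)=\pr(x+S(n)=y,\tau_x>n).
\end{equation}

We briefly recall what is known. On the half-line, \eqref{eq:def_q} is well
understood, see Vatutin and Wachtel \cite{VaWa-09}, Doney \cite{Do-12}, and Grama and
Xiao \cite{GrXi-25}. In higher dimension and for bounded increments, Varopoulos
\cite{Va-99} estimates \eqref{eq:def_q} in terms of the r\'eduite $u$ of the cone, a
harmonic function which vanishes on $\partial K$ and is homogeneous of some degree
$p$. Denisov and Wachtel \cite{DeWa-15,DeWa-19} construct a discrete harmonic
function $V$ and show that, uniformly in $y$,
\begin{equation}\label{eq:DW}
     n^{p/2+d/2}q_n(y)=\kappa V(x)\,u\Bigl(\frac y{\sqrt n}\Bigr)
     \exp\Bigl(-\frac{|y|^2}{2n}\Bigr)+o(1).
\end{equation}
This gives no equivalent when $\dist(y,\partial K)=o(\sqrt n)$, for the error may then
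exceed the main term. The case of a fixed $y$ is treated separately in
\cite[Thm~6]{DeWa-15}.

The gap was closed by Raschel and Tarrago \cite{RaTa-18}, who found an equivalent of
$q_n(y)$ valid in the whole fluctuation regime. Starting from \eqref{eq:DW}, they
prove a second local limit theorem, in which the starting point moves with $n$. Their
argument calls on the strong approximation of G\"otze and Zaitsev \cite{GoZa-09}, on
the Gaussian, H\"older and time derivative bounds of Gyrya and Saloff-Coste
\cite{GySal-11} for the Dirichlet heat kernel, and on McConnell's moment bounds for
exit times \cite{Mc-84}. We know of no other proof. Later work on cones deals with
the Green function \cite{DuRaTaWa-22}, with minimal moment assumptions
\cite{DeWa-24} and with non-lattice walks \cite{PhPeSo-26}.

\subsubsection*{A glimpse of the proof}
We start from \eqref{eq:DW} as well, and show that it improves itself. Apply it at
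time $n/2$ and run the reverse walk from $y$ for the other $n/2$ steps. The main term
solves the heat equation, so it is reproduced. The error $o(1)$ is only collected by
the surviving paths, so it gets multiplied by the survival probability. The point is
to bound this probability by a multiple of $u(y/\sqrt n)$, and we do so with an
\textit{explicit barrier}. Altogether, the error in \eqref{eq:DW} becomes
\begin{equation*}
     o\bigl(u(y/\sqrt n)\bigr)+O(n^{-1/8}),
\end{equation*}
which is negligible at distance $n^{1/2-\epsilon}$ from the boundary. To reach the
remaining points, we stop the reverse walk when it leaves the boundary layer.

\subsubsection*{Origin of the ideas}
The stopping argument is the one of \cite[Sec.~4.3]{RaTa-18}, and goes back to
\cite{DeWa-15}; we prove the estimates it needs directly. The barrier comes from the
classical Appell transform \cite{Ap-92}, and it is transferred to the walk by
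Lindeberg's method of smoothing and Taylor expansion. Supermartingales built from
$u$ and shifts into the cone already appear in \cite{Va-99,DeWa-19,DeWa-24}. Our
contribution is the self-improvement of \eqref{eq:DW} by means of the barrier. It
replaces Sections 4.1 and 4.2 and Appendix~A of \cite{RaTa-18}, together with the
coupling and the heat kernel theory on which they rest.

\subsubsection*{Structure of the paper}
The results are stated in Section~\ref{sec:statements}. Section~\ref{sec:prelim}
introduces the barrier, lists the results we quote, and contains the smoothing lemma.
The theorem is proved in Section~\ref{sec:proof}, first far from the boundary and
then close to it. An estimate on the exit from the boundary layer is deferred to
Appendix~\ref{app:layer}.

\section{Statement of the main results}
\label{sec:statements}

\subsubsection*{Notations and assumptions}
Let $S(n)=X(1)+\cdots+X(n)$, where the $X(k)$ are independent copies of a random
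vector $X$ of $\R^d$, $d\geq1$. For an open cone $K\neq\R^d$ and $x\in K$, set
$\tau_x=\inf\{n\geq1:x+S(n)\notin K\}$. The reverse walk $S'$ has increments
distributed as $X'=-X$, and a prime marks the objects attached to it. The hypotheses
are those of \cite{RaTa-18}:
\begin{enumerate}[label=($H\arabic{*}$),ref=($H\arabic{*}$)]
     \item\label{H:lattice} $X$ takes its values in a lattice $L$ of $\R^d$;
     \item $\e[X]=0$;
     \item the covariance matrix of $X$ is the identity;
     \item the walk is (strongly) aperiodic: for each $z\in L$, the support of $z+X$
     generates $L$;
     \item\label{H:convex} $K$ is convex.
\end{enumerate}
The r\'eduite $u$ is continuous on $\R^d$, positive and harmonic in $K$, and zero
outside $K$. It satisfies $u(tz)=t^pu(z)$ for $t>0$. We fix a translate $\Lambda$ of
$L$, which will contain both endpoints of the walk, and we also assume that:
\begin{enumerate}[label=($H\arabic{*}$),ref=($H\arabic{*}$)]
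\setcounter{enumi}{5}
     \item\label{H:irred} for some $R>0$, the reverse walk can go from any
     $z\in K\cap\Lambda$ with $|z|\geq R$ to a point of $z+K$, along a path of positive
     probability contained in $K\cap B(z,R)$;
     \item\label{H:moments} $\e[|X|^{p+2}]<\infty$.
\end{enumerate}
Hypothesis \ref{H:irred} is only used from Lemma~\ref{lem:lower} on.

\subsubsection*{Harmonic functions and the boundary layer}
Write $\delta(z)=\dist(z,\R^d\setminus K)$ and
\begin{equation*}
     V(x)=\lim_{n\to\infty}\e[u(x+S(n));\tau_x>n].
\end{equation*}
For $\epsilon>0$, let $K_{n,\epsilon}=\{z:\delta(z)\geq n^{1/2-\epsilon}\}$. We call
$K\setminus K_{n,\epsilon}$ the boundary layer. For $y\in K$, put
\begin{equation*}
     t'_{y,\epsilon}(n)=\inf\{k\geq0:y+S'(k)\in K_{n,\epsilon}\},\qquad
     y'_\epsilon(n)=y+S'(t'_{y,\epsilon}(n)).
\end{equation*}

\subsubsection*{Local limit theorem up to the boundary}
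Below, $\kappa>0$ is the constant in \eqref{eq:DW}. It depends only on $K$, apart from
the usual factor given by the volume of a unit cell of $L$.

\begin{theorem}[Thm~1 of \cite{RaTa-18}]\label{thm:main}
Assume \ref{H:lattice}--\ref{H:moments}. Let $0<\epsilon<1/(8p)$ and $A>0$, and fix
$x\in K\cap\Lambda$ with $V(x)>0$. Then, as $n\to\infty$,
\begin{multline*}
     \pr(x+S(n)=y,\tau_x>n)\sim\\
     \kappa\cdot V(x)\cdot n^{-p/2-d/2}\cdot
     \e[u(y'_\epsilon(n)/\sqrt n);t'_{y,\epsilon}(n)\leq\tau'_y]\cdot
     \exp\Bigl(-\frac{|y|^2}{2n}\Bigr),
\end{multline*}
uniformly on $y\in K\cap\Lambda$ with $|y|\leq A\sqrt n$ and $V'(y)>0$. The last
condition holds at all but finitely many points of $K\cap\Lambda$.
\end{theorem}

In \cite{RaTa-18}, $\epsilon$ is small and a moment of some order $r>p+2$ is required,
so our assumptions are slightly weaker.

\begin{remark*}
The conditions $V(x)>0$ and $V'(y)>0$ are implicit in \cite{RaTa-18}. They only
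exclude points at which the right-hand side is zero for large $n$ (see
Lemma~\ref{lem:lower}), and there the equivalence may be false. For instance, before
normalizing the covariance, take the open quadrant, the equally likely steps $(0,0)$,
$(1,1)$, $(-2,1)$, $(1,-2)$, and $x=y=(1,1)$. The reverse walk is killed as soon as it
moves, so the right-hand side is eventually zero, while the left-hand side is
$4^{-n}$. Proposition~\ref{prop:boundary} gives a version with no exceptional point.
\end{remark*}

Raschel and Tarrago ask whether the expectation in Theorem~\ref{thm:main} can be
expressed through $V'$, uniformly in $y$. The same argument, together with an estimate
from \cite{DeWa-19}, shows that it can.

\begin{corollary}\label{cor:V'}
Under the assumptions of Theorem~\ref{thm:main}, and with the same uniformity,
\begin{equation*}
     \pr(x+S(n)=y,\tau_x>n)\sim\kappa\cdot V(x)\cdot V'(y)\cdot n^{-p-d/2}\cdot
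     \exp\Bigl(-\frac{|y|^2}{2n}\Bigr).
\end{equation*}
\end{corollary}

\section{Preliminary results}
\label{sec:prelim}

From now on, $x$, $A$ and $\epsilon$ are fixed and $n$ is large. The positive
constants $c,C$ and the symbols $o$ and $O$ may depend on $x$, $A$, $\epsilon$, the
cone and the walk, but never on the endpoint.

\subsection{The r\'eduite and two solutions of the heat equation}
As $K$ is a convex cone, we have $K+K\subset K$, and hence
\begin{equation}\label{eq:superadd}
     \delta(z+w)\geq\delta(z)+\delta(w),\qquad z,w\in K.
\end{equation}
We quote from \cite[Lem.~19]{DeWa-15} and \cite[Eq.~(0.2.3)]{Va-99} the bounds
\begin{equation}\label{eq:u}
     c\,\delta(z)^p\leq u(z)\leq C|z|^{p-1}\delta(z),\qquad z\in K.
\end{equation}
They force $p\geq1$, so that $\e[|X|^3]<\infty$. The gradient estimate for positive
harmonic functions, in the ball $B(z,\delta(z))$, gives
$|\nabla u(z)|\leq d\,u(z)/\delta(z)\leq C|z|^{p-1}$ in $K$. Thus $u$ is locally
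Lipschitz on $\R^d$, with a Lipschitz constant of polynomial growth.

Choose $x_*\in K$ with $\delta(x_*)=1$. For $(s,w)\in[0,\frac34]\times\R^d$, define
\begin{align*}
     \Phi(s,w)&=(1-s)^{-p-d/2}\,u(w)\exp\Bigl(-\frac{|w|^2}{2(1-s)}\Bigr),\\
     \Psi(s,w)&=(1+s)^{-p-d/2}\,u(w+sx_*)\exp\Bigl(\frac{|w-x_*|^2}{2(1+s)}\Bigr).
\end{align*}
The function $\Phi$ is the main term of \eqref{eq:DW}; it is bounded and Lipschitz.
The function $\Psi$ is the barrier; it is nonnegative and locally Lipschitz. At time
$0$ it is locally comparable to $u$. Its support $\overline K-sx_*$ then moves
outwards, and \eqref{eq:superadd} and \eqref{eq:u} give $u(w+sx_*)\geq cs^p$ for
$w\in K$. Therefore
\begin{equation}\label{eq:Psi}
     \Psi\geq c\quad\text{on }[\tfrac14,\tfrac34]\times K.
\end{equation}

\begin{lemma}\label{lem:appell}
Let $\heat=\partial_s+\frac12\Delta$. Then $\heat\Phi=\heat\Psi=0$ on
$(0,\frac34)\times K$.
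\end{lemma}

\begin{proof}
By homogeneity, $\Phi$ and $\Psi$ are the cases $(\theta,b)=(-1,0)$ and
$(\theta,b)=(1,x_*)$ of the product $\Gamma U$, where $\lambda=1+\theta s$ and
\begin{equation*}
     \Gamma=\lambda^{-d/2}\exp\Bigl(\frac{\theta|w-b|^2}{2\lambda}\Bigr),\qquad
     U=u\Bigl(b+\frac{w-b}\lambda\Bigr).
\end{equation*}
The argument of $u$ is $(w+\theta sb)/\lambda\in K$, so $\Delta U=0$. Differentiating,
we find $\heat\Gamma=0$, $\nabla\Gamma=\theta\Gamma(w-b)/\lambda$ and
$\partial_sU=-\theta\langle w-b,\nabla U\rangle/\lambda$. Hence
$\heat(\Gamma U)=\Gamma\partial_sU+\langle\nabla\Gamma,\nabla U\rangle=0$.
\end{proof}

\subsection{The results of Denisov and Wachtel}
Theorem~\ref{thm:main} relies on the following statement, which is also an input of
the proof in \cite{RaTa-18}. It applies to $S'$ as well as to $S$.

\begin{theorem}[Thms~1, 5 and Lem.~13 of \cite{DeWa-15}; Sec.~1 of \cite{DeWa-19}]
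\label{thm:DW}
Assume \ref{H:lattice}--\ref{H:convex} and \ref{H:moments}. The function $V$ is finite
and not identically zero, and $V(z)=\e[V(z+X);\tau_z>1]$ for $z\in K$. There are
constants $\chi,\kappa>0$ such that, for each fixed $x\in K$,
\begin{equation}\label{eq:tail}
     n^{p/2}\,\pr(\tau_x>n)\xrightarrow[n\to\infty]{}\chi V(x),
\end{equation}
and \eqref{eq:DW} holds uniformly on $y\in K\cap(x+L)$.
\end{theorem}

In particular, $q_n\leq Cn^{-p/2-d/2}$. Note also that $q_n$ vanishes outside $K$, and
that $q_{n+1}(z)=\e[q_n(z+X')]$ for $z\in K$, by decomposing on the last step. Optional
stopping then gives, for $y\in K$ and any stopping time $\sigma\leq n\wedge\tau'_y$,
\begin{equation}\label{eq:reversal}
     q_n(y)=\e[q_{n-\sigma}(y+S'(\sigma))].
\end{equation}

\subsection{From the heat equation to the walk}
Set $\rho=n^{-1/8}$ and $m=\lfloor n/2\rfloor$. Fix a smooth probability density
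$\varphi$ with compact support in $(0,1)\times(K\cap B(0,1))$. For a function $f$ on
$[0,\frac34]\times\R^d$, let
\begin{equation*}
     f_\rho(s,w)=\int f(s+\rho a,w+\rho h)\,\varphi(a,h)\,da\,dh,\qquad
     (s,w)\in[0,\tfrac12]\times\R^d.
\end{equation*}
For $z\in K$, let $\xi_z$ be the rescaled space-time position of the reverse walk at
time $\sigma=m\wedge\tau'_z$, that is,
\begin{equation*}
     \xi_z=\Bigl(\frac\sigma n,\frac{z+S'(\sigma)}{\sqrt n}\Bigr).
\end{equation*}

\begin{lemma}\label{lem:smooth}
Let $f$ be bounded and continuous on $[0,\frac34]\times\R^d$. Suppose that $f$ is
smooth and satisfies $\heat f\leq0$ on $(0,\frac34)\times K$. Then, for all $z\in K$,
\begin{equation*}
     \e[f_\rho(\xi_z)]\leq f_\rho(0,z/\sqrt n)+C\|f\|_\infty\,\rho.
\end{equation*}
\end{lemma}

\begin{proof}
We may take $\|f\|_\infty=1$. The function $f_\rho$ is smooth, and its derivatives of
order at most three are bounded by $C\rho^{-3}$. Since $K+K\subset K$, we have
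$\heat f_\rho=(\heat f)_\rho\leq0$ on $[0,\frac12]\times K$. The vector $X'$ is
centered, with identity covariance and a finite third moment. So for $w\in K$ and
$0\leq s\leq\frac12-\frac1n$, Taylor's formula gives
\begin{equation*}
     \e\Bigl[f_\rho\Bigl(s+\frac1n,w+\frac{X'}{\sqrt n}\Bigr)\Bigr]-f_\rho(s,w)
     =\frac1n\heat f_\rho(s,w)+O(\rho^{-3}n^{-3/2})\leq\frac{C\rho}n.
\end{equation*}
It remains to sum over the steps made up to time $\sigma\leq n/2$.
\end{proof}

\section{Local limit theorem in the fluctuation regime}
\label{sec:proof}

\subsection{Far from the boundary}

\begin{proposition}\label{prop:interior}
Uniformly on $z\in K\cap\Lambda$ with $|z|\leq A\sqrt n$, and with $w=z/\sqrt n$,
\begin{equation}\label{eq:improved}
     n^{p/2+d/2}q_n(z)=\kappa V(x)\,u(w)\exp(-|w|^2/2)+o(u(w))+O(n^{-1/8}).
\end{equation}
In particular, if moreover $z\in K_{n,\epsilon}$, then
\begin{equation}\label{eq:interior}
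     n^{p+d/2}q_n(z)=\Bigl(\kappa V(x)\exp\Bigl(-\frac{|z|^2}{2n}\Bigr)+o(1)\Bigr)u(z).
\end{equation}
\end{proposition}

Formula \eqref{eq:interior} is Corollary~2 of \cite{RaTa-18}.

\begin{proof}
Apply \eqref{eq:reversal} with $\sigma=m\wedge\tau'_z$. On $\{\tau'_z\leq m\}$, both
$q_{n-\sigma}(z+S'(\sigma))$ and $\Phi(\xi_z)$ are zero. On $\{\tau'_z>m\}$, we use
\eqref{eq:DW} at time $n-m$. This gives
\begin{equation}\label{eq:split}
     n^{p/2+d/2}q_n(z)=\kappa V(x)\,\e[\Phi(\xi_z)]+o(1)\,\pr(\tau'_z>m).
\end{equation}
Since $\Phi$ is Lipschitz, $|\Phi_\rho-\Phi|\leq C\rho$. Lemma~\ref{lem:smooth},
applied to $\Phi$ and to $-\Phi$, thus yields
\begin{equation}\label{eq:mainterm}
     \e[\Phi(\xi_z)]=\Phi(0,w)+O(\rho)=u(w)\exp(-|w|^2/2)+O(\rho).
\end{equation}

For the second term of \eqref{eq:split}, take $f=1-\exp(-\Psi)$. Then
$0\leq f\leq1\wedge\Psi$, and
\begin{equation*}
     \heat f=\bigl(\heat\Psi-\tfrac12|\nabla\Psi|^2\bigr)\exp(-\Psi)\leq0
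     \quad\text{on }(0,\tfrac34)\times K.
\end{equation*}
On $\{\tau'_z>m\}$ we have $\xi_z\in[\frac14,\frac12]\times K$, so $f_\rho(\xi_z)\geq c$
by \eqref{eq:Psi}. As $\Psi$ is locally Lipschitz and $|w|\leq A$,
Lemma~\ref{lem:smooth} gives
\begin{equation}\label{eq:survival}
     c\,\pr(\tau'_z>m)\leq\e[f_\rho(\xi_z)]\leq\Psi_\rho(0,w)+C\rho
     \leq\Psi(0,w)+C\rho\leq C(u(w)+\rho).
\end{equation}
Inserting \eqref{eq:mainterm} and \eqref{eq:survival} in \eqref{eq:split} proves
\eqref{eq:improved}. Finally, if $z\in K_{n,\epsilon}$, then
$u(w)\geq cn^{-p\epsilon}$ by \eqref{eq:u}. Since $p\epsilon<1/8$, we get
$n^{-1/8}=o(u(w))$, and \eqref{eq:interior} follows.
\end{proof}

\subsection{Close to the boundary}
Let $\ell=n^{1/2-\epsilon}$ be the width of the boundary layer. For $y\in K$, the
reverse walk leaves the layer at time $T=t'_{y,\epsilon}(n)\wedge\tau'_y$, at the point
$Y=y+S'(T)$. Either $Y\in K_{n,\epsilon}$ or $Y\notin K$, so the expectation in
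Theorem~\ref{thm:main} equals $n^{-p/2}W_n(y)$, where
\begin{equation*}
     W_n(y)=\e[u(Y)].
\end{equation*}
We measure the displacement in space and time, and define a good event, by
\begin{equation*}
     D=\max_{k\leq T}|S'(k)|+\sqrt T,\qquad G=\{D\leq\sqrt n/\log n\}.
\end{equation*}
The next lemma is proved in Appendix~\ref{app:layer}.

\begin{lemma}\label{lem:layer}
For all $y\in K$ and $t\geq0$,
\begin{equation*}
     \pr(T>t)\leq C\exp(-ct/\ell^2)\qquad\text{and}\qquad
     \e[n^{p/2}+D^p;G^c]\leq Cn^{-\epsilon}.
\end{equation*}
\end{lemma}

\begin{proposition}\label{prop:boundary}
Assume \ref{H:lattice}--\ref{H:convex} and \ref{H:moments}, and fix any
$x\in K\cap\Lambda$. Uniformly on $y\in K\cap\Lambda$ with $|y|\leq A\sqrt n$,
\begin{equation*}
     n^{p+d/2}q_n(y)=\Bigl(\kappa V(x)\exp\Bigl(-\frac{|y|^2}{2n}\Bigr)+o(1)\Bigr)W_n(y)
     +O(n^{-\epsilon}).
\end{equation*}
\end{proposition}

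\begin{proof}
We use \eqref{eq:reversal} with $\sigma=T\wedge m$. On $G$, we have $\sigma=T=o(n)$
and $|Y-y|=o(\sqrt n)$, and
\begin{equation*}
     n^{p+d/2}q_{n-T}(Y)=\Bigl(\kappa V(x)\exp\Bigl(-\frac{|y|^2}{2n}\Bigr)+o(1)\Bigr)u(Y).
\end{equation*}
Indeed, both sides vanish if $Y\notin K$. Otherwise
$Y\in K_{n,\epsilon}\subset K_{n-T,\epsilon}$, and \eqref{eq:interior} applies at time
$n-T$, with $A+1$ in place of $A$. On $G^c$, we use the bounds
\begin{equation*}
     n^{p+d/2}q_{n-\sigma}\leq Cn^{p/2},\qquad u(Y)\leq C(n^{p/2}+D^p).
\end{equation*}
By Lemma~\ref{lem:layer}, this event contributes $O(n^{-\epsilon})$ to both
$n^{p+d/2}q_n(y)$ and $W_n(y)$.
\end{proof}

It remains to check that $W_n(y)$ dominates the error $O(n^{-\epsilon})$. The use of
\ref{H:irred} below follows the idea of \cite[Lem.~13]{RaTa-18}.

\begin{lemma}\label{lem:lower}
The function $V'$ has finitely many zeros in $K\cap\Lambda$, and $W_n$ vanishes at
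these points for large $n$. At all other points of $K\cap\Lambda$, we have
$W_n(y)\geq c(\log n)^{-p}$.
\end{lemma}

\begin{proof}
Pick $v\in K$ with $V'(v)>0$. If $\delta(z)>|v|$, then $z-v\in K$, and so
$\tau'_z\geq\tau'_v$. Suppose that the reverse walk, started at $y$, reaches such a
point $z$ before leaving $K$ with probability at least $\beta>0$. By the Markov
property and \eqref{eq:tail},
\begin{equation}\label{eq:lower}
     \pr(\tau'_y>k)\geq\beta\,\pr(\tau'_v>k)\geq c\beta k^{-p/2},\qquad k\geq1,
\end{equation}
and in particular $V'(y)>0$. Hence $V'(y)=0$ implies $W_n(y)=0$ as soon as $\ell>|v|$.

Erase the loops of the paths in \ref{H:irred} and translate them to start at $0$. They
become self-avoiding paths in the finite set $L\cap B(0,R)$, ending in $K$. There is
thus $\eta>0$ such that each path in \ref{H:irred} has probability at least $\eta$
and, by \eqref{eq:superadd}, increases $\delta$ by at least $\eta$. Fix an integer
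$N>|v|/\eta$. If $|y|\geq NR$, the walk can follow $N$ of these paths in a row, so
\eqref{eq:lower} holds with $\beta=\eta^N$. Only finitely many points of $\Lambda$ are
left, and to those with $V'(y)>0$ we apply \eqref{eq:tail} directly. We conclude that
$\pr(\tau'_y>k)\geq ck^{-p/2}$ for all $k\geq1$ and all $y\in K\cap\Lambda$ with
$V'(y)>0$.

Now take $k=\lceil\ell^2\log^2n\rceil$, so that $\pr(T>k)=o(k^{-p/2})$ by
Lemma~\ref{lem:layer}. On $\{T\leq k<\tau'_y\}$ we have $Y\in K_{n,\epsilon}$, and thus
$u(Y)\geq c\ell^p$ by \eqref{eq:u}. Therefore
\begin{equation*}
     W_n(y)\geq c\ell^p\bigl(\pr(\tau'_y>k)-\pr(T>k)\bigr)\geq c\ell^pk^{-p/2}
     \geq c(\log n)^{-p}.\qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:lower}, $n^{-\epsilon}=o(W_n(y))$ uniformly on the points where
$V'(y)>0$. Since $V(x)\exp(-|y|^2/(2n))\geq V(x)\exp(-A^2/2)>0$, the theorem follows
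from Proposition~\ref{prop:boundary}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:V'}]
It is shown in \cite[Sec.~3]{DeWa-19} that, for some $\gamma>0$ and all $z\in K$,
\begin{equation*}
     V'(z)\leq C(1+|z|^p),\qquad |V'(z)-u(z)|\leq C\bigl(1+|z|^p\delta(z)^{-\gamma}\bigr).
\end{equation*}
Extend $V'$ by zero outside $K$. The martingale $V'(y+S'(k\wedge T))$ is dominated by
$C(n^{p/2}+D^p)$, which is integrable, so $V'(y)=\e[V'(Y)]$. The statement does not
involve $\epsilon$, so we may assume that $p\epsilon<\gamma(1/2-\epsilon)$. On
$G\cap\{Y\in K\}$, we then have
\begin{equation*}
     |V'(Y)-u(Y)|\leq C(1+n^{p/2}\ell^{-\gamma})=o(\ell^p)=o(u(Y)).
\end{equation*}
With Lemma~\ref{lem:layer} on $G^c$, this gives
$V'(y)=(1+o(1))W_n(y)+O(n^{-\epsilon})$. Hence $V'(y)\sim W_n(y)$ by
Lemma~\ref{lem:lower}, and Theorem~\ref{thm:main} completes the proof.
\end{proof}

\appendix
\section{Exit from the boundary layer}
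\label{app:layer}

The first bound of Lemma~\ref{lem:layer} is a form of \cite[Lem.~14]{DeWa-15}. The
second one is of Fuk--Nagaev type \cite{FuNa-71}, and we obtain it by an iteration in
the manner of Hoffmann-J{\o}rgensen \cite{HJ-74}.

\begin{proof}[Proof of Lemma~\ref{lem:layer}]
Let $N=\lceil\ell^2\rceil$. The set $\{\delta>1\}$ is open and not empty, so the
central limit theorem gives $\pr(\delta(S'(N))\geq\ell)\geq c$. By
\eqref{eq:superadd}, this event implies $T\leq N$, whatever the starting point
$y\in K$. Hence $\pr(T>jN)\leq(1-c)^j$ for all $j$. This is the first bound, and it
shows that $\e[T]\leq C\ell^2$.

Put $M=\max_{k\leq T}|S'(k)|$ and $J=\max_{k\leq T}|X'(k)|$, with $J=0$ if $T=0$. For
$a>0$, Doob's inequality, Wald's identities and \ref{H:moments} give
\begin{equation*}
     \pr(M>a)\leq\frac{d\,\e[T]}{a^2}\leq\frac{C\ell^2}{a^2},\qquad
     \pr(J>a)\leq\e[T]\,\pr(|X|>a)\leq\frac{C\ell^2}{a^{p+2}}.
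\end{equation*}
Let $\pi_j$ be the supremum of $\pr(M>2ja,J\leq a)$ over all starting points, $T$
being zero for a start outside the layer. On this event with $j\geq1$, the first value
of $|S'(k)|$ above $a$ is at most $2a$ and occurs by time $T$. The walk restarted at
that moment must therefore realize the same event with $j-1$ in place of $j$. By the
strong Markov property, $\pi_j\leq C(\ell/a)^2\pi_{j-1}$, whence
$\pi_j\leq C^j(\ell/a)^{2j}$. Taking $a=t/(4j)$, we obtain for all $t>0$
\begin{equation*}
     \pr(D>t)\leq\pr(J>a)+\pi_j+\pr(T>t^2/4)
     \leq C_j\bigl(\ell^2t^{-p-2}+(\ell/t)^{2j}\bigr).
\end{equation*}
If $2j>p$, integrating this tail yields
\begin{equation*}
     \e[D^p;D>t]\leq C_j\bigl((\ell/t)^2+t^p(\ell/t)^{2j}\bigr).
\end{equation*}
Choose $t=\sqrt n/\log n$, so that $\ell/t=n^{-\epsilon}\log n$, and fix $j$ with
$2(j-1)\epsilon>p/2$. The right-hand side is then $O(n^{-2\epsilon}\log^2n)$. Since
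$n^{p/2}\leq D^p\log^pn$ on $G^c$, we get
\begin{equation*}
     \e[n^{p/2}+D^p;G^c]\leq Cn^{-2\epsilon}(\log n)^{p+2}\leq Cn^{-\epsilon}.\qedhere
\end{equation*}
\end{proof}

\end{document}
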